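# Quantum Zero Trust with Optimal Anomaly Readout in 7G Networks: Exact False-Positive Exponents and Isolation Latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zero trust network must isolate compromised segments quickly while rarely disturbing legitimate ones. Ahmed, Shihab, and Khokhar proposed driving this decision with the anomaly score of a quantum neural network (QNN), and reported fewer false positives and lower latency in simulation. We determine the best trade-off between these quantities when every execution of the QNN is counted, and give a framework that attains it. For score thresholds $a<b$, the least false-positive rate achievable with $n$ black-box calls at a fixed miss rate is $e^{-nI(b\|a)+o(n)}$, where $I$ is an explicit elliptic integral. As the margin narrows, $I$ exceeds the exponent of repeated measurement by an unbounded factor, and the exponent guaranteed by optimally windowed amplitude estimation by a factor of $\pi/2$. For $N$ segments and mean time $T$ to a false isolation, our monitor responds to an attack of unknown score $s$ within $(1+o(1))\ln T/I(s\|a)+O(\sqrt N)$ expected calls. Neither the constant in the first term nor the order of the second can be improved. All results are analytical.

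**Index Terms:** Zero Trust Architecture, Quantum Neural Networks, Anomaly Detection, Error Exponents, Quickest Change Detection

## I. Introduction

Networks of the 7G era are expected to make access decisions continuously and without an operator. At that volume, even a small false-positive rate causes frequent outages, while every delay gives an intruder time to move laterally.

The QNN-enhanced Zero Trust Framework (QNN-ZTF) of [1] couples a quantum intrusion detection system (IDS) with dynamic thresholds and micro-segmentation. It reports 39.4% fewer false positives and 57.1% lower latency than its baselines, but proves no bound on either. Moreover, its anomaly score is an expectation value, which a quantum processor does not output. Each comparison with a threshold is therefore a statistical test that consumes circuit executions. This paper finds the optimal test and builds an isolation policy on it.

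### A. Background

In [1], a flow is encoded and processed by a trained circuit, and its score is the expectation of an observable. A bounded observable can be rescaled into $[0,1]$ and dilated to a projector $\Pi$ with one ancilla. The score is then

$$y=\langle\psi|\Pi|\psi\rangle,\qquad|\psi\rangle=U|0\rangle,$$

where $U$ includes the encoding and the trained layers. Since the flow is classical data, both $U$ and $U^\dagger$ can be run repeatedly.

Measuring $\Pi$ after each execution gives Bernoulli samples, called shots. Their power to separate $y\le a$ from $y\ge b$ is the relative entropy

$$D(b\|a)=\int_a^b\frac{b-x}{x(1-x)}\,\mathrm dx. \tag{1}$$

We show that, when executions are chained coherently, its role is taken by

$$I(b\|a)=\int_a^b\sqrt{\frac{b-x}{x(x-a)(1-x)}}\,\mathrm dx. \tag{2}$$

This function is continuous and strictly increasing in $b$. We write $\Delta=\arcsin\sqrt b-\arcsin\sqrt a$ for the angular margin.

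### B. Related Work

The authors in [2] extended [1] and reached areas under the ROC curve (AUC) of up to 0.9981. They used exact expectation values and left finite-shot execution to future work.

Amplitude estimation [3] decides a threshold with error $\alpha$ in $O(\Delta^{-1}\ln(1/\alpha))$ calls. Lower bounds of this order are known for phase estimation [4] and sequential phase testing [5], and depth-limited estimators were developed in [6]. These results do not determine the constant. A very recent preprint [7] also treats composite testing with small error; we have not compared its statements with ours in detail. The best explicit guarantee known to us comes from Kaiser and prolate windows, which need about $\ln(1/\alpha)/(2\Delta)$ calls [8]–[10]. Prolate windows are optimal for two-sided confidence intervals. We show that this constant is not optimal for threshold decisions.

Quantum signal processing turns polynomials into circuits [11]–[13], and Lemma 1 below is a version of that correspondence. Approximating a step on two intervals with *equal* errors is classical [14]–[16], and its rate is one point of our trade-off curve. We use the standard tools of logarithmic potential theory [17] to obtain the whole curve, including the endpoint that governs false alarms.

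The authors in [18]–[20] established the optimal detection delay $\ln T/D$ for classical observations. Quantum versions treat streams of states [21], [22], where the detector cannot invert the preparing circuit. Our monitor exploits that ability. It borrows bounded-error search from [23], pilot estimation from [24], and multiplicative evidence accumulation from [25]. Our lower bounds use the polynomial method [26], a blocking argument as in [20], and the hybrid argument [27].

### C. Contribution of the Paper

- **Exact error trade-off:** Theorem 1 determines the achievable false-positive and miss rates, up to explicit polynomial factors, over all adaptive quantum readouts.
- **Optimal false-positive exponent:** Corollary 1 identifies the exponent as (2), with a strong converse and an exact second-order term of cube-root type.
- **Optimal micro-segmentation:** Theorem 2 gives a monitor that is safe under arbitrarily drifting normal traffic and asymptotically fastest for every attack strength at once.
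- **Comparative analysis:** Propositions 1 and 2 quantify the gain over earlier readouts and show that it survives small hardware errors.

These results apply to any trained QNN with a score of the above form. They improve the decisions drawn from the score. We make no claim to a higher AUC of the score itself.

## II. Proposed System Model

### A. IDS

A *call* is one use of $U$ or $U^\dagger$, possibly controlled. A *readout* is any quantum algorithm that knows $\Pi\ne0,\mathbb 1$, accesses $U$ only through calls, and either flags the input or does not. Ancillas, intermediate measurements, and adaptivity are unrestricted. For thresholds $0<a<b<1$, its false-positive and miss rates are

$$\alpha=\sup_{U:\,y\le a}\Pr(\text{flag}),\qquad \beta=\sup_{U:\,y\ge b}\Pr(\text{no flag}).$$

Let $\alpha_n(\beta)$ be the least false-positive rate with at most $n$ calls and miss rate at most $\beta$.

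### B. ZTF and Micro-Segmentation

As in [1], thresholds $0<\gamma_1<\gamma_2<1$ separate normal, suspicious, and malicious scores. There are $N$ segments. At slot $t=1,2,\dots$, segment $j$ supplies a *snapshot* circuit $U_{j,t}$ with score $y_{j,t}$. A snapshot may encode one flow. It may also encode a uniform superposition over a buffer of flows, in which case its score is their mean score.

In slot $t$, a *monitor* makes one call to $\sum_j|j\rangle\langle j|\otimes U_{j,t'}$ for some $t'\le t$. It may keep quantum memory. At a slot $t_{\rm iso}$ of its choice, it isolates a segment.

Traffic is *normal* if every score is at most $\gamma_1$. No stationarity is assumed. A monitor is *$T$-safe* if $\mathbb E\,t_{\rm iso}\ge T$ under all normal traffic.

In a *$(\nu,s)$-attack*, the segments in a nonempty set $J$ have scores at least $s$ after slot $\nu$, and all other scores are at most $\gamma_1$. The latency is

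$$\mathcal L(s)=\sup_{\nu\ge0}\ \sup_{(\nu,s)\text{-attacks}}\mathbb E\,[\,t_{\rm iso}-\nu\mid t_{\rm iso}>\nu\,].$$

The monitor knows none of $\nu$, $J$, and $s$.

## III. Proposed QNN-Based Solution

### A. Embedding Polynomials into the Readout

A *filter* is a real polynomial mapping $[0,1]$ into $[0,1]$.

For lower bounds, we use a fixed family of circuits. Choose unit vectors $|e_0\rangle\in\ker\Pi$ and $|e_1\rangle\in\operatorname{ran}\Pi$. Let $U_\theta$ be a fixed unitary taking $|0\rangle$ to $|e_0\rangle$, followed by the rotation through $\theta$ in the plane of $|e_0\rangle,|e_1\rangle$. Its score is $\sin^2\theta$. The *random circuit of score $y$* is $U_\theta$ with $\theta$ uniform on $\{\pm\theta_y,\pi\pm\theta_y\}$, where $\theta_y=\arcsin\sqrt y$.

**Lemma 1.**

1. On the random circuit of score $y$, an $n$-call readout flags with probability $P(y)$ for some filter $P$ of degree at most $n$.
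2. For every filter $P$ of degree at most $n=2m+1$, some $n$-call readout flags every $U$ with probability exactly $P(y)$.

*Proof.* For part 1, defer all measurements. Each amplitude is a trigonometric polynomial of degree at most $n$ in $\theta$, so the flag probability has degree at most $2n$. Averaging over the four angles leaves only the terms $\cos2k\theta$ with $k\le n$, each of degree $k$ in $y$. The argument allows any initial state, and any multiplexed circuits, that do not depend on $\theta$.

For part 2, the Markov–Lukács theorem [28, §1.21] gives real polynomials $f_i$ of degree at most $m$ with

$$P=yf_1^2+(1-y)f_2^2,\qquad 1-P=yf_3^2+(1-y)f_4^2.$$

Put $A=f_1+if_3$, $B=f_2+if_4$, $C=yA+(1-y)B$, and $F=A-B$. For real $y$,

$$1=y|A|^2+(1-y)|B|^2=|C|^2+y(1-y)|F|^2. \tag{3}$$

Write $[A,B]=A(y)\Pi|\psi\rangle+B(y)(\mathbb 1-\Pi)|\psi\rangle$. The gate $e^{i\phi\Pi}$ multiplies $A$ by $e^{i\phi}$ and fixes $B$. The two-call gate $Ue^{i\phi|0\rangle\langle0|}U^\dagger$ multiplies $C$ by $e^{i\phi}$ and fixes $F$. Both preserve (3).

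Let $m\ge1$, and let subscripts on $A,B,C,F$ denote coefficients. By (3), $|A_m|=|B_m|$, so the first gate can make $A_m=B_m$. Then $\deg C\le m$ and $\deg F\le m-1$, and (3) gives $|C_m|=|F_{m-1}|$. The second gate can make these two coefficients equal. Now $B=C-yF$ and $A=B+F$ have degree at most $m-1$.

Repeating this step and applying final phases reaches $[1,1]=|\psi\rangle$. The reversed sequence therefore prepares $[A,B]$ with $2m+1$ calls, and negating all its phases prepares $[\bar A,\bar B]$. Let an ancilla in state $|+\rangle$ select the sign of the phases, and flag if it is found in $|+\rangle$ at the end. This has probability $\|[f_1,f_2]\|^2=P(y)$. ∎

### B. The Threshold Potential

Fix $0<a<b<1$ and an operating point $c\in[a,b]$. Define

$$K=[0,a]\cup[b,1],\qquad\lambda=\min(a,1-b),\qquad w(x)=|x(x-a)(x-b)(1-x)|^{-1/2},$$

$$E_0(c)=\int_a^c(c-x)w(x)\,\mathrm dx,\qquad E_1(c)=\int_c^b(x-c)w(x)\,\mathrm dx. \tag{4}$$

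As $c$ moves from $a$ to $b$, $E_0$ increases from $0$ to $I(b\|a)$ and $E_1$ decreases to $0$. Let $\mu$ have density $|x-c|w(x)/\pi$ on $K$, and put

$$u(z)=\int\ln|z-t|\,\mathrm d\mu(t),\qquad v(z)=u(z)-u(c).$$

**Lemma 2.**

1. $\mu$ is a probability measure. Every interval of length $2r$ has mass at most $2\sqrt{r/\lambda}$.
2. $v=-E_0(c)$ on $[0,a]$ and $v=-E_1(c)$ on $[b,1]$. On $[a,b]$, $v(x)=\int_c^x(c-t)w(t)\,\mathrm dt\le0$.
3. If a polynomial $p$ of degree at most $n$ satisfies $|p|\le\Lambda e^{nv}$ on $K$, then it does so everywhere.

*Proof.* Let

$$f(z)=\frac{z-c}{\sqrt{z(z-a)(z-b)(z-1)}},$$

with the branch that is holomorphic off $K$ and satisfies $f(z)\sim1/z$ at infinity. Its boundary value from above is $-i|x-c|w(x)$ on the interior of $K$, and it equals $(c-x)w(x)$ on $(a,b)$. Its endpoint singularities are integrable. Collapsing Cauchy's contour onto $K$ gives $f(z)=\int(z-t)^{-1}\mathrm d\mu(t)$. Letting $z\to\infty$ shows that $\mu$ has mass one.

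On $[0,a]$ we have $|x-c|\le\sqrt{(b-x)(1-x)}$, and on $[b,1]$ we have $|x-c|\le\sqrt{x(x-a)}$. So on each component, $\mu$ is dominated by that component's arcsine law. The arcsine law of an interval of length $\ell$ gives a subinterval of length $h$ mass at most $\frac2\pi\arcsin\sqrt{h/\ell}\le\sqrt{h/\ell}$. Adding two pieces of total length at most $2r$ proves part 1.

The mass bound makes $u$ continuous. On the real axis, away from the endpoints, $u'=\operatorname{Re}f$. This proves part 2.

Finally, $\ln|p|-nv$ is subharmonic off $K$ and bounded above near infinity. The maximum principle gives part 3. ∎

### C. Handling of False Positives and Negatives

**Theorem 1.** Let $c\in[a,b]$.

1. For every odd $n\ge3$, there is a strictly increasing filter whose $n$-call readout satisfies

$$\alpha\le\frac{14n^6}{\lambda^2}e^{-(n-1)E_0(c)},\qquad\beta\le\frac{14n^6}{\lambda^2}e^{-(n-1)E_1(c)}. \tag{5}$$

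2. Every readout with at most $n\ge1$ calls satisfies

$$\max\{\alpha e^{nE_0(c)},\ \beta e^{nE_1(c)}\}\ge\lambda/n^2. \tag{6}$$

Thus (4) parametrizes the optimal pairs of error exponents.

*Proof of part 1.* Let $n=2m+1$, and let $Q(\rho)=\inf\{t:\mu([0,t])\ge\rho\}$. For $\xi\in(0,1)$, put

$$\rho_k=\frac{k-1+\xi}{m},\qquad q(x)=\prod_{k=1}^m\bigl(x-Q(\rho_k)\bigr).$$

The average of $\ln|q(c)|$ over $\xi$ is $m\,u(c)$. Fix $\xi$ with $|q(c)|\ge e^{m u(c)}$.

To bound $q$ from above, fix $x\in[0,1]$ and let $g(\rho)=\ln|x-Q(\rho)|\le0$. With $\rho_*=\mu([0,x])$, the function $g$ is nonincreasing on $(0,\rho_*]$ and nondecreasing on $(\rho_*,1)$.

Assign to each $\rho_k\le\rho_*$ the interval of length $1/m$ immediately to its left. Assign to each other node the interval of that length immediately to its right. Truncate all intervals to $(0,1)$. By monotonicity and $g\le0$, each $g(\rho_k)$ is at most $m$ times the integral of $g$ over its interval. Up to endpoints, these intervals are disjoint and cover $(0,1)$ except for one interval $V$ of length at most $1/m$. Hence

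$$\ln|q(x)|\le m\,u(x)+m\int_V(-g).$$

By Lemma 2, the set where $-g>t$ has measure at most $2e^{-t/2}/\sqrt\lambda$. Therefore

$$m\int_V(-g)\le\int_0^\infty\min\Bigl\{1,\frac{2me^{-t/2}}{\sqrt\lambda}\Bigr\}\mathrm dt=2+\ln\frac{4m^2}{\lambda}.$$

Let $Z=\int_0^1q^2$. The orthonormal Legendre polynomial of degree $k$ on $[0,1]$ is bounded by $\sqrt{2k+1}$, so Cauchy–Schwarz gives $q(c)^2\le(m+1)^2Z$. Combining these bounds,

$$\frac{q(x)^2}{Z}\le\frac{e^4(m+1)^2(2m)^4}{\lambda^2}e^{2mv(x)}\le\frac{14n^6}{\lambda^2}e^{(n-1)v(x)}. \tag{7}$$

Take the degree-$n$ filter

$$P(y)=\frac1Z\int_0^yq(x)^2\,\mathrm dx \tag{8}$$

and realize it by Lemma 1. Then $\alpha=P(a)$ and $\beta=1-P(b)$. Integrating (7) over each component of $K$ proves (5).

*Proof of part 2.* Let $P$ be the filter given by part 1 of Lemma 1, and let $\Lambda$ be the left side of (6). Then $0\le P\le\alpha$ on $[0,a]$ and $1-\beta\le P\le1$ on $[b,1]$.

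Markov's inequality states that, on an interval of length $\ell$, a polynomial of degree at most $n$ satisfies

$$|P'|\le n^2(\max P-\min P)/\ell. \tag{9}$$

Thus $|P'|\le(n^2\Lambda/\lambda)e^{nv}$ on $K$. By Lemma 2, $|P'|\le n^2\Lambda/\lambda$ on $[a,b]$. Since $\alpha,\beta\le\Lambda$ and $2\lambda+b-a\le1$,

$$1\le\alpha+\beta+P(b)-P(a)\le2\Lambda+\frac{(b-a)n^2\Lambda}{\lambda}\le\frac{n^2\Lambda}{\lambda}.\qquad∎$$

Under continuous verification, a missed attack is tested again, whereas a false flag can cause an outage. The relevant end of the trade-off is therefore $c\to b$.

**Corollary 1.** For every fixed $\beta\in(0,1)$,

$$\lim_{n\to\infty}\frac1n\ln\frac1{\alpha_n(\beta)}=I(b\|a). \tag{10}$$

Moreover, if $B_n/\ln n\to\infty$ and $B_n/n\to0$, then

$$\ln\frac1{\alpha_n(e^{-B_n})}=nI(b\|a)-(\sigma+o(1))\,n^{1/3}B_n^{2/3}, \tag{11}$$

where $\sigma=\bigl(\tfrac9{16}b(1-b)(b-a)\bigr)^{1/3}\int_a^bw(x)\,\mathrm dx$.

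*Proof.* As $\delta\downarrow0$, (4) gives

$$E_0(b-\delta)=I(b\|a)-(1+o(1))\,\delta\int_a^bw,\qquad E_1(b-\delta)=\frac{(4/3+o(1))\,\delta^{3/2}}{\sqrt{b(1-b)(b-a)}}.$$

Hence $E_0=I(b\|a)-(\sigma+o(1))E_1^{2/3}$.

For achievability, discard one call if $n$ is even, and apply (5) with $(n-1)E_1(c)=B_n+\ln(14n^6/\lambda^2)$. For the converse, apply (6) with $nE_1(c)=B_n-\ln(2n^2/\lambda)$, which forces $\alpha\ge\lambda n^{-2}e^{-nE_0(c)}$. In both cases $E_1\sim B_n/n$, and $\ln n=o(n^{1/3}B_n^{2/3})$. This proves (11). Taking $B_n=\sqrt n$ gives achievability in (10).

For the converse in (10), let $a<s<s'<1$ and let $P$ be a filter of degree at most $n$. Apply Lemma 2 with $b=c=s'$. There $E_1=0$, and $(s'-t)w(t)\ge2\sqrt{s'-t}$ on the gap. We obtain

$$\max_{[0,a]}P\le e^{-nI(s'\|a)}\quad\Longrightarrow\quad P(s)\le e^{-n(s'-s)^{3/2}}. \tag{12}$$

Now take $s$ to be the original threshold $b$, with $s'$ arbitrarily close to it. By continuity of $I$, any false-positive exponent above $I(b\|a)$ drives the miss rate to one. ∎

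### D. Dynamic Thresholds and Risk Scoring

We use the following result of [23]. Given coherent access to $N$ algorithms, each computing a bit with error at most $1/10$, one can find an index whose bit is $1$, if there is one, with probability at least $2/3$ using $O(\sqrt N)$ executions.

Theorem 1 supplies such algorithms for the thresholds $\gamma_1,\gamma_2$ with a constant number of calls. We call the resulting procedure SEARCH. It occupies $t_s=O(\sqrt N)$ slots, with $t_s\ge1$, and returns an arbitrary index if it finds none.

Set $\tau=\ln T$, $p=\lceil\tau^{1/2}\rceil$, and $\eta=\tau^{-1/5}$. Let $d$ be the least odd integer that is at least $\tau^{3/4}$. Take $T$ large enough that $4\eta<\gamma_2-\gamma_1$ and $\eta\le\min(\gamma_1,1-\gamma_2)$.

**Algorithm 1: Coherent Detection, Risk Scoring, and Isolation**

1. Run SEARCH on the current snapshots to obtain a segment $j$. Set the risk score $R=0$.
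2. Repeat the following *round*.
   1. Take the current snapshot of $j$, and let $\hat y$ be the mean of $p$ shots.
   2. Set the dynamic threshold $b=\min\{1-\eta,\max\{\gamma_2,\hat y-\eta\}\}$.
   3. On the same snapshot, run the $d$-call filter $P$ of (8) with $a=\gamma_1$ and $c=b-\eta$.
   4. If it does not flag, **grant** access and return to Step 1.
   5. Otherwise add $\ln(1/P(\gamma_1))$ to $R$. If $R\ge\tau$, **isolate** $j$ and stop. If $R<\tau$, **restrict** access and continue.

The rounds that follow one search form a *run*. Each round takes $t_r=p+d$ slots.

## IV. Results

### A. Adaptive Micro-Segmentation Policy

**Theorem 2.** Fix $\gamma_1<\gamma_2\le s<1$. The terms $o(1)$ below refer to $T\to\infty$ and are uniform in $N$.

1. Algorithm 1 is $T$-safe. Under any traffic, the probability that by slot $t$ it isolates a segment whose scores are all normal is at most $t/T$.
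2. For a constant $C$ depending only on $\gamma_1,\gamma_2$, its latency satisfies

$$\mathcal L(s)\le(1+o(1))\frac{\ln T}{I(s\|\gamma_1)}+C\sqrt N.$$

3. If $N\le T^2$, every $T$-safe monitor, even one that knows $s$, satisfies

$$\mathcal L(s)\ge\max\Bigl\{(1-o(1))\frac{\ln T}{I(s\|\gamma_1)},\ \frac{\sqrt N}{16}\Bigr\}.$$

Algorithm 1 thus has the optimal leading constant when $N=o(\ln^2T)$, and the optimal order for all $N\le T^2$.

*Proof of part 1.* Consider a run on a normal segment. Each filter is increasing and is chosen before it is executed. The factor $\mathbf 1\{\text{flag}\}/P(\gamma_1)$ therefore has conditional mean at most one. The product of these factors is a nonnegative supermartingale, and isolation requires it to reach $T$. By Ville's maximal inequality, this has conditional probability at most $1/T$.

At most $t$ runs start by slot $t$, which gives the bound $t/T$. Under normal traffic, either $\mathbb E\,t_{\rm iso}=\infty$ or isolation is almost sure. In the latter case, summing over runs gives $1\le\mathbb E[\text{number of runs}]/T\le\mathbb E\,t_{\rm iso}/T$.

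*Proof of part 2.* In every round $\lambda\ge\eta$. Since $(b-\eta-x)^2\ge(b-x)(b-2\eta-x)$ and $w(x)\ge(b-x)^{-1/2}$ on the gap, (4) gives

$$E_0(b-\eta)\ge I(b-2\eta\|\gamma_1),\qquad E_1(b-\eta)\ge\eta^{3/2}. \tag{13}$$

For large $T$, every filter used therefore has $P(\gamma_1)\le1/2$. A run has at most $k_1=\lceil\tau/\ln2\rceil$ rounds. A run on a normal segment has at most two further rounds in expectation.

Consider a round on a snapshot of score $y\ge s$. Call it *good* if $|\hat y-y|\le\eta$ and the filter flags. The first condition implies $s-2\eta\le b\le y$. By Hoeffding's inequality, (5), and (13), the round fails to be good with probability at most

$$\epsilon=2e^{-2p\eta^2}+14d^6\eta^{-2}e^{-(d-1)\eta^{3/2}}.$$

Here $p\eta^2\ge\tau^{1/10}$ and $d\eta^{3/2}\ge\tau^{9/20}$, so $\epsilon$ decays faster than every power of $\tau$. A good round increases $R$ by at least

$$\ell_0=(d-1)I(s-4\eta\|\gamma_1)-\ln(14d^6\eta^{-2})=(1-o(1))\,t_r\,I(s\|\gamma_1).$$

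Put $k_0=\lceil\tau/\ell_0\rceil$. From any value $R\ge0$, a run on an attacked segment isolates it within $k_0$ rounds with probability at least $1-k_0\epsilon$. Its expected duration is at most $k_0t_r(1+k_1\epsilon)$.

Condition on any history up to slot $\nu$. The search or round in progress ends within $t_s+t_r$ slots, and all snapshots taken afterwards follow the change. The expected number of subsequent runs on $J$, including one in progress, is at most $1/(1-k_0\epsilon)$. Each is preceded by at most $3/2$ searches in expectation. Each run outside $J$ costs at most $2t_r$ in expectation. Thus

$$\mathcal L(s)\le t_s+3t_r+\frac{\frac32(t_s+2t_r)+k_0t_r(1+k_1\epsilon)}{1-k_0\epsilon}.$$

Since $t_r=o(\tau)$ and $k_0t_r\sim\tau/I(s\|\gamma_1)$, part 2 follows.

*Proof of part 3.* Divide time into blocks of $n$ slots. Under any distribution of normal traffic, some block starts after a slot $\nu$ with $\Pr(t_{\rm iso}>\nu)>0$ and

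$$\Pr(t_{\rm iso}\le\nu+n\mid t_{\rm iso}>\nu)\le2n/T. \tag{14}$$

Otherwise, comparison with a geometric variable would give $\mathbb E\,t_{\rm iso}\le T/2$.

For the first bound, fix $s'\in(s,1)$ and let $n=\lfloor(\tau-4\ln\tau)/I(s'\|\gamma_1)\rfloor$. Independently for each block, draw $y$ uniformly from $[0,\gamma_1]$ and give segment 1 a random circuit of score $y$ throughout the block. Give all other segments the circuit $U_0$, of score zero. Choose $\nu$ by (14).

The earlier blocks and the monitor's state at slot $\nu$ are independent of the next block's circuit. By Lemma 1, given $t_{\rm iso}>\nu$, the probability of stopping in that block when its score is $y\in[0,1]$ is a filter $P(y)$ of degree at most $n$. By (14), the mean of $P$ over $[0,\gamma_1]$ is at most $2n/T$.

By (9), the graph of $P$ on $[0,\gamma_1]$ lies above a triangle of height $\max_{[0,\gamma_1]}P$ and base $\gamma_1/n^2$. The maximum is thus at most $2n^2$ times the mean. For large $T$,

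$$\max_{[0,\gamma_1]}P\le4n^3/T\le\tau^4/T\le e^{-nI(s'\|\gamma_1)}.$$

Now (12) gives $P(s)=o(1)$. Keep the earlier blocks, and give segment 1 a random circuit of score $s$ after slot $\nu$. This is a mixture of $(\nu,s)$-attacks with conditional delay at least $n(1-P(s))$, so $\mathcal L(s)\ge n(1-o(1))$. Letting $s'\downarrow s$ proves the first bound.

For the second bound, let $n=\lfloor\sqrt N/8\rfloor$. If $n=0$, it follows from $\mathcal L(s)\ge1$. Otherwise give every segment the circuit $U_0$ and choose $\nu$ by (14), whose right side is now at most $1/4$.

Purify the monitor conditioned on $t_{\rm iso}>\nu$, and let $\omega_{j,k}$ be the squared amplitude on address $j$ at its $k$-th call after $\nu$. Attacking segment $j$ changes each call only on that address. Replacing the calls one at a time therefore changes the final state by at most $2\sum_{k\le n}\sqrt{\omega_{j,k}}$ in norm.

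Since $\sum_j\omega_{j,k}\le1$, this bound averages over $j$ to at most $2n/\sqrt N\le1/4$. For some $j$, the monitor then stops within $n$ slots of the attack with probability at most $1/2$. Hence $\mathcal L(s)\ge(n+1)/2\ge\sqrt N/16$. ∎

### B. Comparative Analysis

**Proposition 1.** At a fixed miss rate, a readout that only measures copies of $|\psi\rangle$, singly or jointly, has false-positive exponent at most $D(b\|a)$. With $\bar x=(3a+b)/4$,

$$I(b\|a)\ge\frac{D(b\|a)}{\sin\Delta},\qquad I(b\|a)\ge\frac{\pi(b-a)}{2\sqrt{\bar x(1-\bar x)}}. \tag{15}$$

As $b\downarrow a$, we have $I\sim\pi\Delta$ and $D\sim2\Delta^2$, and the best exponent with $\alpha=\beta$ is asymptotic to $\Delta$.

*Proof.* Take $U=e^{i\chi\Pi}U_\theta$ with $\chi$ uniform. Averaged over $\chi$, $n$ copies form a binomial mixture of orthogonal states that do not depend on $y$. Any measurement is then a randomized test on $n$ Bernoulli samples, and the Chernoff–Stein lemma gives the first claim.

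With $r=x/(1-x)$, the arithmetic–geometric mean inequality gives

$$\frac{(x-a)(b-x)}{x(1-x)}=b(1-a)+a(1-b)-(1-a)(1-b)r-\frac{ab}{r}\le\sin^2\Delta.$$

The integrand of (1) is therefore at most $\sin\Delta$ times that of (2).

The weight $\sqrt{(b-x)/(x-a)}$ on $[a,b]$ has mass $\pi(b-a)/2$ and mean $\bar x$. Jensen's inequality for the convex function $(x(1-x))^{-1/2}$ gives the second bound in (15).

For the limits, replace $x(1-x)$ by $a(1-a)$ in (1), (2), and (4), and use $\Delta\sim(b-a)/(2\sqrt{a(1-a)})$. At $c=(a+b)/2$ this gives $E_0\sim E_1\sim\Delta$, and Theorem 1 gives the last claim. ∎

Table I evaluates these formulas, using the policy cutoffs 0.65 and 0.8 of [1] as an illustration. The third row is Slepian's tail exponent [10] for the optimal window of length $n$, which takes $n$ calls to leading order [9].

**Table I. False-positive exponent per QNN call**

| Readout | Exponent | Narrow margin | $a=0.65,\ b=0.8$ |
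|---|---|---|---|
| Shots or joint measurement of copies | $D(b\Vert a)$ | $2\Delta^2$ | $0.054$ |
| Best filter with $\alpha=\beta$ | $\max_c\min(E_0,E_1)$ | $\Delta$ | $<0.19$ |
| Windowed amplitude estimation (guarantee) | $\ln\frac{1+\sin\Delta}{1-\sin\Delta}$ | $2\Delta$ | $0.340$ |
| **This paper (optimal)** | $I(b\Vert a)$ | $\pi\Delta$ | $>0.508$ |

At these thresholds, as $\alpha\to0$, the optimal readout needs at least 89% fewer calls than shots and about one third fewer than the windowed guarantee. A symmetric window suppresses estimation errors equally on both sides. The filter (8) gains by concentrating its suppression on the side that causes false positives.

The same gain applies to isolation. A shot-based monitor of even one segment has latency at least $(1-o(1))\ln T/D(s\|\gamma_1)$ [19], [20]. For $\gamma_1=0.65$ and $s=0.8$, this is more than nine times the leading term in Theorem 2.

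### C. Impact on Access Control Policies

So far, errors have been measured against the exact score. At the segment level, the result also covers mistakes of the classifier itself.

Suppose flow scores are independent, with mean at most $y_0$ in a legitimate segment and at least $y_1$ in a compromised one, where $0<y_0<y_1<1$. Fix a small $\delta>0$, and put $a=y_0+\delta$ and $b=y_1-\delta$. Let a snapshot hold $M\ge nI(b\|a)/(2\delta^2)$ flows.

By Hoeffding's inequality, the snapshot's score lies on the wrong side of its threshold with probability at most $e^{-2M\delta^2}\le e^{-nI(b\|a)}$. Corollary 1 then gives a false-positive rate of at most $e^{-nI(b\|a)+o(n)}$ *against ground truth*, with vanishing miss rate. As $\delta\to0$, this exponent tends to $I(y_1\|y_0)$.

In contrast, a detector that evaluates $n$ flows individually, even with exact scores, has worst-case exponent at most $D(y_1\|y_0)$. This is the Chernoff–Stein lemma for scores in $\{0,1\}$.

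### D. Resource Utilization and Scalability

The readout of Lemma 1 uses one ancilla, phase gates about $\Pi$ and $|0\rangle$, and no controlled copy of the QNN. It requires no retraining. Its exponent can also be approached with noisy circuits of bounded depth.

**Proposition 2.** Fix $a<b$. Suppose that, whatever the past, each $d$-call circuit flags with probability within $d\varepsilon$ of its ideal value. Then repeating a circuit of $d=O(\ln(1/\varepsilon))$ calls gives a vanishing miss rate and a false-positive exponent of at least $I(b\|a)-o(1)$ per call, where $o(1)\to0$ as $\varepsilon\to0$.

*Proof.* Write $I=I(b\|a)$ and choose an odd $d=\ln(1/\varepsilon)/I+O(1)$. Use the filter from (11) with $B_d=\sqrt d$. With noise, its error rates are at most $\alpha'=e^{-d(I-o(1))}$ and $\beta'=e^{-\sqrt d}+d\varepsilon=o(1)$.

Repeat it $k$ times, and flag if at least $(1-2\beta')k$ repetitions flag. By Azuma's inequality, the miss rate vanishes as $k\to\infty$. A union bound over subsets of repetitions bounds the false-positive rate by $2^k(\alpha')^{(1-2\beta')k}$. The exponent per call is therefore at least $[(1-2\beta')\ln(1/\alpha')-\ln2]/d=I-o(1)$. ∎

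The analysis has three limitations.

- **Cost model:** Cost is counted in calls, and the lower bounds treat the QNN as a black box. Buffered snapshots and SEARCH need coherent memory lookup, whose cost is not included. Single-flow readout does not need it.
- **Form of the score:** The score must be one bounded expectation value. A nonlinear head combining several such values, as in [2], is outside the model.
- **Finite budgets:** The gains in Table I are asymptotic, and the lower-order terms in (5) and Theorem 2 are not optimized. For a given odd $n$, however, Lemma 1 reduces the exact optimum $\alpha_n(\beta)$ to polynomial nonnegativity constraints on intervals, which form a semidefinite program.

## V. Conclusion

This paper determined the limits on false positives and response time for zero trust decisions driven by a QNN score, and gave procedures that attain them asymptotically. The elliptic integral $I$ is the optimal false-positive exponent per call. When $N=o(\ln^2T)$, the optimal isolation latency is asymptotic to $\ln T/I$, even with drifting normal traffic and an attack of unknown strength. Locating the attack among many segments costs order $\sqrt N$. The sharp constant of that search term, the exact exponent at a fixed noise level, and performance on hardware remain open.

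## References

[1] S. Ahmed, I. F. Shihab, and A. Khokhar, "Quantum-driven zero trust framework with dynamic anomaly detection in 7G technology: A neural network approach," arXiv:2502.07779, 2025.

[2] M. S. Sudipto, S. Ahmed, and A. Khokhar, "VQC-ZTI: Variational quantum control for zero trust protection of the Tactile Internet," arXiv:2608.18572, 2026.

[3] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, "Quantum amplitude amplification and estimation," *Contemp. Math.*, vol. 305, 2002.

[4] N. S. Mande and R. de Wolf, "Tight bounds for quantum phase estimation and related problems," in *Proc. ESA*, 2023.

[5] M. Hu, J.-Q. Hu, and E. Zhou, "Quantum Monte Carlo tree search with fixed confidence," arXiv:2609.33132, 2026.

[6] J. Erle and B. Koczor, "Nearly optimal amplitude estimation at any depth," arXiv:2608.24434, 2026.

[7] C. Liu and Q. Wang, "Quantum composite hypothesis testing with small error," arXiv:2611.39646, 2026.

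[8] H. Imai and M. Hayashi, "Fourier analytic approach to phase estimation," arXiv:0810.5602, 2008.

[9] D. W. Berry *et al.*, "Analyzing prospects for quantum advantage in topological data analysis," *PRX Quantum*, vol. 5, 010319, 2024; and "Rapid initial state preparation for the quantum simulation of strongly correlated molecules," arXiv:2409.11748, 2024.

[10] D. Slepian, "Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: The discrete case," *Bell Syst. Tech. J.*, vol. 57, 1978.

[11] G. H. Low, T. J. Yoder, and I. L. Chuang, "Methodology of resonant equiangular composite quantum gates," *Phys. Rev. X*, vol. 6, 041067, 2016.

[12] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, "Quantum singular value transformation and beyond," in *Proc. STOC*, 2019.

[13] P. Rall and B. Fuller, "Amplitude estimation from quantum signal processing," *Quantum*, vol. 7, 937, 2023.

[14] W. H. J. Fuchs, "On the degree of Chebyshev approximation on sets with several components," *Izv. Akad. Nauk Armyan. SSR*, vol. 13, 1978.

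[15] J. Shen and G. Strang, "The asymptotics of optimal (equiripple) filters," *IEEE Trans. Signal Process.*, vol. 47, 1999.

[16] A. Eremenko and P. Yuditskii, "Polynomials of the best uniform approximation to sgn(x) on two intervals," arXiv:1008.3765, 2010.

[17] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*. Springer, 1997.

[18] G. Lorden, "Procedures for reacting to a change in distribution," *Ann. Math. Statist.*, vol. 42, 1971.

[19] M. Pollak, "Optimal detection of a change in distribution," *Ann. Statist.*, vol. 13, 1985.

[20] T. L. Lai, "Information bounds and quick detection of parameter changes in stochastic systems," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[21] M. Fanizza, C. Hirche, and J. Calsamiglia, "Ultimate limits for quickest quantum change-point detection," *Phys. Rev. Lett.*, vol. 131, 020602, 2023.

[22] A. Grootveld, H. Yang, N. Sriranga, B. Chen, V. Gandikota, and J. Pollack, "Asymptotically optimal quantum universal quickest change detection," arXiv:2602.02950, 2026.

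[23] P. Høyer, M. Mosca, and R. de Wolf, "Quantum search on bounded-error inputs," in *Proc. ICALP*, 2003.

[24] J. Kiefer and J. Sacks, "Asymptotically optimum sequential inference and design," *Ann. Math. Statist.*, vol. 34, 1963.

[25] J. Shin, A. Ramdas, and A. Rinaldo, "E-detectors: A nonparametric framework for sequential change detection," *New England J. Statist. Data Sci.*, vol. 2, 2024.

[26] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, "Quantum lower bounds by polynomials," *J. ACM*, vol. 48, 2001.

[27] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, "Strengths and weaknesses of quantum computing," *SIAM J. Comput.*, vol. 26, 1997.

[28] G. Szegő, *Orthogonal Polynomials*, 4th ed. American Mathematical Society, 1975.
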